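\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[A short proof of the classification of Rokhlin flows]
{A short proof of the classification of Rokhlin flows on $\mathrm C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wil}{\operatorname{wil}}
\newcommand{\acel}{\operatorname{acel}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ue}{\approx_{\mathrm u}}

\newtheorem{theorem}{Theorem}[section]
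\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notae}{Notation}

\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's classification theorem for Rokhlin flows on
separable \cstar-algebras, and of the uniqueness of Rokhlin flows on Kirchberg
algebras, which was conjectured by Kishimoto. The main observation is that any
path of unitaries, closed or not, induces an exact cocycle over a circle. This
produces approximate cocycle perturbations by a formula, on an arbitrary
separable \cstar-algebra. As a result, the hypothesis of finite weak inner
length can be dropped from the classification up to cocycle conjugacy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
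\tableofcontents

\section*{Introduction}

A flow on a \cstar-algebra is a continuous action of $\R$, and the basic
classification problem for flows is to decide when two of them are cocycle
conjugate. Kishimoto \cite{Ki96} singled out a class for which this problem is
tractable. A flow has the \emph{Rokhlin property} if it has approximately
central approximate eigenunitaries at every frequency. He conjectured that a
Kirchberg algebra admits just one such flow up to cocycle conjugacy. In the
unital case, he reduced the conjecture to showing that any Rokhlin flow is a
limit of cocycle perturbations of any other \cite[Theorem 4.7]{Ki02}.

Szab\'o \cite{Sz21} proved the conjecture. He also proved a general
classification theorem \cite[Theorem 3.6]{Sz21}, modelled on that of Masuda and
Tomatsu \cite{MT16} for von Neumann algebras. Its invariant is the approximate
unitary equivalence class of the map
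\[
\alpha_\co:A\to C([0,1],A),\qquad \alpha_\co(a)(t)=\alpha_t(a).
\]
Its hypotheses are two conditions on the lengths of unitary paths,
$\wil(A)<\infty$ and $\acel_w(A)<\infty$, recalled in
Definition~\ref{def:lengths}. We prove that theorem in the following form, in
which the first two statements no longer require the condition on $\wil(A)$.

\begin{theoremi}\label{thm:A}
Let $A$ be a separable \cstar-algebra with $\acel_w(A)<\infty$. For Rokhlin
flows $\alpha$ and $\beta$ on $A$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha_\co$ and $\beta_\co$ are approximately unitarily equivalent;
\item some approximately inner automorphism is a cocycle conjugacy between
$\alpha$ and $\beta$.
\end{enumerate}
If $\wil(A)<\infty$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item some approximately inner automorphism is a strong cocycle conjugacy
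between $\alpha$ and $\beta$.
\end{enumerate}
If both $\wil(A)<\infty$ and $\acel(A)<\infty$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item some approximately inner automorphism is a norm-strong cocycle conjugacy
between $\alpha$ and $\beta$.
\end{enumerate}
\end{theoremi}

The central step in \cite{Sz21} is to approximate $\beta$ by perturbations of
$\alpha$. Condition (i) supplies unitary paths that almost carry $\alpha_t$ to
$\beta_t$, but these are not cocycles. Szab\'o turns them into coboundaries
over a long circle. For this the paths must be closed up slowly, which calls
for a continuous form of Berg's technique and for finite weak inner length.

In the second section we show that there is no need to close the paths. A path
$y$ on $[0,1]$ starting at the unit extends to $\R$ by the rule
$y_{s+1}=\alpha_{-1}(y_s)y_1$, and then
\[
u_t(s)=\alpha_s(y_sy_{s-t}^*)
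\]
is periodic in $s$ and is an exact cocycle in $t$. The Rokhlin property moves
this cocycle from the circle into $A$. No lengths are involved, and the circle
has circumference one.

In the third section we prove Theorem~\ref{thm:A}. Here a second simplification
occurs: the intertwining argument does not have to keep track of coboundaries.
Under the hypotheses of (iii), \emph{every} cocycle of a Rokhlin flow turns out
to be an approximate coboundary (Proposition~\ref{prop:coboundary}), so the
strong statements can be read off at the end. This proposition and the
cohomological input to the intertwining come from one and the same identity
(Lemma~\ref{lem:loop}).

In the fourth section we verify the length conditions for $\Oi$-absorbing
algebras by a commutator formula, and deduce Kishimoto's conjecture.

\begin{theoremi}\label{thm:B}
On a Kirchberg algebra, unital or not, Rokhlin flows exist and are all cocycle
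conjugate.
\end{theoremi}

Gabe and Szab\'o \cite{GS24} have given another proof of Theorem~\ref{thm:B}.
It rests on their classification of group actions by equivariant $KK$-theory,
and does not cover Theorem~\ref{thm:A}.

Several ingredients below are borrowed. The overall scheme is that of Evans and
Kishimoto \cite{EK97}, as in \cite{Ki02,MT16,Sz21}, and our bookkeeping follows
the composition of cocycle conjugacies in \cite{Sz21b}. Working over a circle
and the unitary loop of Lemma~\ref{lem:loop} are ideas of Kishimoto
\cite{Ki96}; Lemma~\ref{lem:local} is a version of his cohomology vanishing
theorem, in the generality of \cite[Lemma 3.5]{Sz21}. The idea of closing a
loop by means of the weak inner length, which we use only in
Proposition~\ref{prop:coboundary}, is Szab\'o's. The formula for $u$ above is
the classical induction of a cocycle from $\Z$ to $\R$, as in Shapiro's lemma,
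and related arguments over a circle occur in \cite{MT16}. What is new is its
use in place of \cite[Section 2]{Sz21}, and the resulting separation of the
strong statements from the classification itself.

No result of \cite{Sz21} is used. Apart from standard facts, the proof of
Theorem~\ref{thm:A} quotes only Theorem~\ref{thm:multiplier} below, and the
implication (i)$\Rightarrow$(ii) does not need even that.

\section{Preliminaries}

\begin{notae}
Throughout, $A$ is a separable \cstar-algebra, $A_{\le1}$ is its unit ball, and
$A^+$ is $A$ with a new unit adjoined. We write $\U$ for the group of unitaries
in $1+A\subset A^+$. A \emph{path} is a norm-continuous map from an interval to
$\U$. An automorphism is \emph{approximately inner} if it is a point-norm limit
of automorphisms $\Ad(v)$ with $v\in\U$.

The group $\Aut(A)$ is a topological group in the point-norm topology. Hence
uniform convergence of continuous $\Aut(A)$-valued functions on a compact set
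is preserved by products and inverses. We give the set of flows the topology of
uniform convergence on $[-1,1]$, or equivalently on all compact intervals, and
fix a metric for it. The relation $\alpha_\co\ue\beta_\co$ of approximate
unitary equivalence says that there are paths $w^n:[0,1]\to\U$ with
$\Ad(w^n_s)\circ\alpha_s\to\beta_s$ uniformly in $s$.
\end{notae}

\begin{defi}
Let $\alpha$ be a flow on $A$. An \emph{$\alpha$-cocycle} is a strictly
continuous family $(u_t)_{t\in\R}$ of unitary multipliers with
$u_{s+t}=u_s\alpha_s(u_t)$. It is \emph{proper} if it is a path in $\U$. The
flow $\alpha^u_t=\Ad(u_t)\circ\alpha_t$ is then called a (proper)
\emph{perturbation} of $\alpha$. The group $\U$ acts on the $\alpha$-cocycles by
\[
(v\cdot u)_t=vu_t\alpha_t(v^*),\qquad\text{and}\qquad
\alpha^{v\cdot u}=\Ad(v)\circ\alpha^u\circ\Ad(v^*).
\]
We say that $u^n\to u$ \emph{strictly} if
$\max_{|t|\le1}\|a(u^n_t-u_t)\|\to0$ for all $a\in A$, and \emph{in norm} if
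this holds for $a=1$. A strict limit of cocycles $v\cdot1$ is an
\emph{approximate coboundary},\footnote{In \cite{Sz21}, $v$ may be any unitary
multiplier here. Our convention only strengthens the conclusions.} and a norm
limit is a \emph{norm-approximate coboundary}.

An automorphism $\psi$ is a \emph{cocycle conjugacy} between $\alpha$ and
$\beta$ if $\psi^{-1}\circ\beta\circ\psi=\alpha^w$ for an $\alpha$-cocycle $w$.
It is \emph{(norm-)strong} if $w$ can be taken to be a (norm-)approximate
coboundary.
\end{defi}

\begin{rem}\label{rem:complete}
If $u$ is an $\alpha$-cocycle, then $u^*$ is an $\alpha^u$-cocycle, and $cu$ is
an $\alpha$-cocycle for every $\alpha^u$-cocycle $c$. Since
$u_t^*=\alpha_t(u_{-t})$, any two $\alpha$-cocycles satisfy
\[
\|(u_t-u'_t)a\|=\|\alpha_{-t}(a^*)(u_{-t}-u'_{-t})\|.
\]
So it does not matter on which side $a$ is placed in the definition of strict
convergence. In particular, a sequence of cocycles that is Cauchy for the
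seminorms $\max_{|t|\le1}\|a\,x_t\|$ converges strictly to a cocycle.
\end{rem}

\begin{theorem}[{Kishimoto \cite[Theorem 1.1]{Ki06}}]\label{thm:multiplier}
Every cocycle of a flow on $A$ is a strict limit of proper
cocycles.\footnote{Norm-continuous cocycles in $A^+$ serve equally well. The
scalar part $e^{ipt}$ of such a cocycle is a strict limit of the proper
cocycles generated by $pe_n$, for an approximate unit $(e_n)$.}
\end{theorem}

\begin{defi}[{\cite[Definitions 2.3 and 3.1]{Sz21}}]\label{def:lengths}
All paths in this definition are parametrized by $[0,1]$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We write $\wil(A)<\infty$ if there is $L>0$ as follows. Given $x$ in the
identity component of $\U$, a finite set $\F\subset A_{\le1}$ and $\eta>0$,
some path $\lambda$ from $1$ to $x$ satisfies
\[
\|[\lambda_r\lambda_s^*,a]\|\le\eta+L|r-s|\qquad(a\in\F,\ r,s\in[0,1]).
\]
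\item We write $\acel_w(A)<\infty$ if there is $C>0$ as follows. Given a finite
set $\F\subset A_{\le1}$ and $\eta>0$, there are a finite set
$\G\subset A_{\le1}$ and $\delta>0$ such that, whenever $y$ is a path with
$y_0=1$ and $\|[y_s,b]\|\le\delta$ for all $b\in\G$ and all $s$, some path
$\lambda$ from $1$ to $y_1$ satisfies
\[
\|[\lambda_s,a]\|\le\eta,\qquad \|a(\lambda_r-\lambda_s)\|\le\eta+C|r-s|
\qquad(a\in\F,\ r,s\in[0,1]).
\]
\item We write $\acel(A)<\infty$ if (b) holds with the last inequality replaced
by the requirement that $\lambda$ have length at most $C+\eta$.
\end{enumerate}
\end{defi}

By passing to finite nets, we may allow compact sets in place of finite ones.
In case (c), parametrizing $\lambda$ by arc length shows that (b) holds even
when $1\in\F$.

\begin{defi}[{\cite{Ki96}, \cite[Definition 1.8]{Sz21}}]
Let $\ell^\infty_\alpha(A)$ be the algebra of bounded sequences in $A$ on which
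the flow $\alpha$ acts norm-continuously, and let $A_{\infty,\alpha}$ be its
quotient by the null sequences. Let $F_{\infty,\alpha}(A)$ be the quotient of
$A_{\infty,\alpha}\cap A'$ by the annihilator of $A$. Then $\alpha$ is a
\emph{Rokhlin flow} if for every $p>0$ some unitary
$z\in F_{\infty,\alpha}(A)$ satisfies $\alpha_t(z)=e^{ipt}z$ for all $t$.
\end{defi}

A proper perturbation changes neither $F_{\infty,\alpha}(A)$ nor the flow on
it, so it preserves the Rokhlin property. For $T>0$, put
\[
A_T=C(\R/T\Z,A),\qquad \gamma_t(f)(s)=\alpha_t(f(s-t)).
\]
We regard $A$ as the subalgebra of constant functions, on which $\gamma$ agrees
with $\alpha$. The Rokhlin property will be used only through the next lemma,
which is standard.

\begin{lemma}\label{lem:transfer}
Let $\alpha$ be a Rokhlin flow and $T>0$. There is an equivariant
$*$-homomorphism $\Phi:A_T\to A_{\infty,\alpha}$ that is the identity on $A$.
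Extend it to the unitizations.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $v\in1+A_T$ is unitary, then $\Phi(v)$ lifts to a unitary
$(v_n)\in1+\ell^\infty_\alpha(A)$.
\item If $u$ is a norm-differentiable $\gamma$-cocycle in $1+A_T$, then
$\Phi(u)$ lifts to a norm-continuous cocycle $(u^n)$ in
$1+\ell^\infty_\alpha(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication is a well-defined equivariant $*$-homomorphism
$F_{\infty,\alpha}(A)\otimes_{\max}A\to A_{\infty,\alpha}$ with
$1\otimes a\mapsto a$. Take $z$ for $p=2\pi/T$, and compose with the map that
sends the generator $s\mapsto e^{-ips}$ of $C(\R/T\Z)$ to $z$. This gives
$\Phi$.

For (a), take any lift in $1+\ell^\infty_\alpha(A)$. Its terms are eventually
invertible, and replacing them by their unitary parts changes the lift by a
null sequence. For (b), write $\dot u_0=ih$ with $h=h^*\in A_T$, so that
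$\dot u_t=iu_t\gamma_t(h)$. Lift $\Phi(h)$ to a self-adjoint element
$(h_n)\in\ell^\infty_\alpha(A)$, and solve $\dot u^n_t=iu^n_t\alpha_t(h_n)$,
$u^n_0=1$, in the unitization of $\ell^\infty_\alpha(A)$. The solution is a
unitary cocycle, and it lifts $\Phi(u)$ by uniqueness of solutions.
\end{proof}

Suppose that $x(t)\in A_T^+$, and that $t\mapsto(x_n(t))_n$ is a
norm-continuous lift of $t\mapsto\Phi(x(t))$. By equicontinuity,
\[
\limsup_{n\to\infty}\,\max_{|t|\le1}\|x_n(t)\|\le\sup_{|t|\le1}\|x(t)\|.
\]
Thus finitely many norm estimates involving $v$, $u$, the flow and elements of
$A$, valid in $A_T$ for $|t|\le1$, hold in $A$ for $v_n$ and $u^n$ up to an
arbitrarily small error once $n$ is large. We call this \emph{transferring} the
estimates to $A$.

\section{Approximate cocycle perturbations}

The following theorem is \cite[Corollary 2.7]{Sz21} without the assumption
$\wil(A)<\infty$.

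\begin{theorem}\label{thm:density}
Let $\alpha$ and $\beta$ be flows on a separable \cstar-algebra $A$ with
$\alpha_\co\ue\beta_\co$. If $\alpha$ is a Rokhlin flow, then $\beta$ is a
limit of proper perturbations of $\alpha$.
\end{theorem}

\begin{proof}
Let $y:[0,1]\to\U$ be a smooth path with $y_0=1$ that is constant near both
endpoints. Extend it to a smooth path on $\R$ by
\[
y_{s+1}=\alpha_{-1}(y_s)y_1,
\]
and put
\[
u_t(s)=\alpha_s(y_sy_{s-t}^*),\qquad \theta_s=\alpha_s\circ\Ad(y_s).
\]
The extension rule gives $u_t(s+1)=u_t(s)$ and
$\theta_{s+1}=\theta_s\circ\theta_1$. So $u_t$ is a unitary in $1+A_1$. It is
norm-differentiable in $t$ because $y$ is smooth, and it is a $\gamma$-cocycle
because
\[
u_t(s)\,\gamma_t(u_r)(s)
=\alpha_s(y_sy_{s-t}^*)\,\alpha_s(y_{s-t}y_{s-t-r}^*)=u_{t+r}(s).
\]
Moreover, for $a\in A$,
\begin{equation}\label{eq:induced}
\bigl(u_t\gamma_t(a)u_t^*\bigr)(s)=\theta_s\circ\theta_{s-t}^{-1}(a).
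\end{equation}

Now let $w^n$ be paths witnessing $\alpha_\co\ue\beta_\co$, and put
$y^n_s=\alpha_{-s}(w^n_s)(w^n_0)^*$. Then $y^n_0=1$. Since
$\Ad(w^n_0)\to\operatorname{id}$, we have
$\theta^n_s=\alpha_s\circ\Ad(y^n_s)\to\beta_s$ uniformly on $[0,1]$. After
changing $y^n$ by at most $1/n$ in norm, we may assume that it is a path of the
above kind.

The identity $\theta^n_{s\pm1}=\theta^n_s\circ(\theta^n_1)^{\pm1}$ extends the
uniform convergence to $[-1,2]$. Therefore
$\theta^n_s\circ(\theta^n_{s-t})^{-1}\to\beta_t$, uniformly for $s\in[0,1]$ and
$|t|\le1$. Given a finite set $\F\subset A$ and $\eps>0$, it follows from
\eqref{eq:induced} that the cocycle $u$ associated with $y^n$, for $n$ large,
satisfies
\[
\max_{|t|\le1}\|u_t\gamma_t(a)u_t^*-\beta_t(a)\|<\eps\qquad(a\in\F).
\]
Transfer this estimate to $A$ by Lemma~\ref{lem:transfer}(b).
\end{proof}

\begin{rem}
For unital Kirchberg algebras, Theorem~\ref{thm:density} and the
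Kirchberg--Phillips uniqueness theorem already verify Kishimoto's criterion
\cite[Theorem 4.7]{Ki02}, and so prove his conjecture. We will not rely on that
criterion.
\end{rem}

\section{The classification theorem}

In this section we assume $\acel_w(A)<\infty$. We treat two cases at once. In
general we put $\D=A_{\le1}$. If $\acel(A)<\infty$, we put
$\D=A_{\le1}\cup\{1\}$ instead, and speak of the \emph{norm case}. In both
cases Definition~\ref{def:lengths}(b) applies to every compact set
$\F\subset\D$, with one constant $C$.

We begin with Kishimoto's loop. Over a circle, it replaces a cocycle by the
increments of any path with the right endpoints.

\begin{lemma}\label{lem:loop}
Let $u$ be a proper $\alpha$-cocycle, let $T\ge1$, and put
$y_s=\alpha_{-s}(u_s)$. Let $\lambda:[0,T]\to\U$ be a path from $1$ to $y_T$.
Then
\[
v(s)=\alpha_s(\lambda_sy_s^*)\qquad(0\le s\le T)
\]
defines a unitary in $1+A_T$. For $a\in A^+$ and $|t|\le1$, the
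$\gamma$-cocycle $c_t=vu_t\gamma_t(v^*)$ satisfies
\begin{align}
\|a(c_t-1)\|&\le2\sup\|\alpha_q(a)(\lambda_r-\lambda_{r'})\|,\label{eq:small}\\
\|[c_t,a]\|&\le2\sup\|[\lambda_r\lambda_{r'}^*,\alpha_q(a)]\|,\label{eq:central}
\end{align}
where the suprema are over $|q|\le T+1$ and $r,r'\in[0,T]$ with $|r-r'|\le1$.
\end{lemma}

\begin{proof}
We have $v(s)=\alpha_s(\lambda_s)u_s^*$ and $v(0)=v(T)=1$. Fix $s\in[0,T]$. If
$s-t\in[0,T]$, the identity $u_t\alpha_t(u_{s-t})=u_s$ gives
\[
c_t(s)=\alpha_s(\lambda_s\lambda_{s-t}^*).
\]
Otherwise write $t=t'+t''$, where $s-t'$ is the endpoint of $[0,T]$ between $s$
and $s-t$, and let $e$ be the other endpoint. Then $|t'|,|t''|\le1$ and
$e-t''\in[0,T]$. The cocycle identity and periodicity give
\[
c_t(s)=c_{t'}(s)\,\alpha_{t'}\bigl(c_{t''}(e)\bigr),
\]
and the first formula applies to both factors. So $c_t(s)$ is always a product
of at most two unitaries $\alpha_{-q}(\lambda_r\lambda_{r'}^*)$, with $q,r,r'$
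as in the statement. Both $\|a(x-1)\|$ and $\|[x,a]\|$ are subadditive under
products of unitaries $x$, and the estimates follow.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\alpha$ be a Rokhlin flow, $\F\subset\D$ a finite set, and $\eps>0$. Then
$\alpha$ has an open neighbourhood $\N$ with the following property. Every
proper $\alpha$-cocycle $u$ with $\alpha^u\in\N$ can be written as
$u=v\cdot c$, where $v\in\U$, $c$ is a proper $\alpha$-cocycle, and
\[
\|[v,a]\|\le\eps,\qquad \|a(c_t-1)\|\le\eps\qquad(a\in\F,\ |t|\le1).
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/5$, choose $T\ge\max(1,C/\eta)$, and let
$\F'=\bigcup_{|q|\le T+1}\alpha_q(\F)$. Take $(\G,\delta)$ for $(\F',\eta)$
from Definition~\ref{def:lengths}(b). We may assume that $\delta\le\eta$ and
that $\G$ is a compact set containing $\F'\cap A$. Let $\N$ be the set of flows
$\beta$ with
\[
\|\alpha_{-s}\circ\beta_s(b)-b\|<\delta\qquad(b\in\G,\ 0\le s\le T).
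\]

Suppose that $\alpha^u\in\N$. The path $y_s=\alpha_{-s}(u_s)$ implements
$\alpha_{-s}\circ\alpha^u_s$, so $\|[y_s,b]\|<\delta$ for $b\in\G$ and
$0\le s\le T$. After rescaling the parameter, we obtain a path
$\lambda:[0,T]\to\U$ from $1$ to $y_T$ such that
\[
\|[\lambda_s,b]\|\le\eta,\qquad
\|b(\lambda_r-\lambda_{r'})\|\le\eta+C/T\le2\eta
\qquad(b\in\F',\ |r-r'|\le1).
\]
The unitary $v$ and the cocycle $c$ of Lemma~\ref{lem:loop} then satisfy
$\|[v,a]\|\le2\eta$ and, by \eqref{eq:small}, $\|a(c_t-1)\|\le4\eta$ for
$a\in\F$ and $|t|\le1$. Transfer these estimates to $A$ by
Lemma~\ref{lem:transfer}(a). For large $n$, the decomposition
$u=v_n^*\cdot(v_n\cdot u)$ is as required.
\end{proof}

The next proposition is needed only for statements (iii) and (iv) of
Theorem~\ref{thm:A}.

\begin{prop}\label{prop:coboundary}
Suppose also that $\wil(A)<\infty$, and let $\alpha$ be a Rokhlin flow. Then
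every $\alpha$-cocycle is an approximate coboundary. In the norm case, every
proper $\alpha$-cocycle is a norm-approximate coboundary.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:multiplier}, it is enough to consider a proper cocycle $u$.
Let $\G\subset A_{\le1}$ be finite and $T\ge1$. Apply
Definition~\ref{def:lengths}(a) to the unitary $\alpha_{-T}(u_T)$, the set
$\bigcup_{|q|\le T+1}\alpha_q(\G)$ and $\eta=1/T$, and rescale the resulting
path to $[0,T]$. By \eqref{eq:central}, the cocycle of Lemma~\ref{lem:loop}
satisfies
\[
\|[c_t,b]\|\le2(L+1)/T\qquad(b\in\G,\ |t|\le1).
\]
Transfer this to $A$. As $\G$ and $T$ were arbitrary, $\alpha$ is a limit of
flows $\alpha^{v\cdot u}$ with $v\in\U$.

Hence Lemma~\ref{lem:local} applies to a suitable cocycle in the orbit of $u$.
For each finite set $\F\subset\D$ and $\eps>0$, it yields $v\in\U$ with
\[
\|a(vu_t\alpha_t(v^*)-1)\|\le\eps\qquad(a\in\F,\ |t|\le1).
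\]
Use this conclusion for the Rokhlin flow $\alpha^u$ and its cocycle $u^*$.
Since $vu_t^*\alpha^u_t(v^*)=v\alpha_t(v^*)u_t^*$, it reads
$\|a(v\alpha_t(v^*)-u_t)\|\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(ii)$\Rightarrow$(i). Suppose that $\beta=\psi\circ\alpha^w\circ\psi^{-1}$,
where $\psi=\lim\Ad(v_n)$ with $v_n\in\U$. By Theorem~\ref{thm:multiplier},
there are proper cocycles $w^n\to w$. Then $\alpha^{v_n\cdot w^n}\to\beta$, so
the paths $v_n\cdot w^n$ witness (i).

(i)$\Rightarrow$(ii). The proper perturbations of $\alpha$ and of $\beta$ are
Rokhlin flows, and any two of them satisfy (i). By Theorem~\ref{thm:density},
each of them is a limit of proper perturbations of any other. Fix a dense
sequence $(a_j)_{j\ge0}$ in $\D$, with $a_0=1$ in the norm case.

We construct unitaries $V_n\in\U$ and proper cocycles $W^n$, for $\alpha$ when
$n$ is even and for $\beta$ when $n$ is odd. They define flows
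\[
\rho^n=\begin{cases}
\Ad(V_n)\circ\alpha^{W^n}\circ\Ad(V_n^*),& n\text{ even},\\
\Ad(V_n)\circ\beta^{W^n}\circ\Ad(V_n^*),& n\text{ odd}.
\end{cases}
\]
As soon as $V_n$ and $W^n$ are defined, let $\N_n$ be a neighbourhood given by
Lemma~\ref{lem:local} for the flow $\rho^n$, the set
$\{a_j,\,V_na_jV_n^*: j\le n\}$ and $\eps=2^{-n}$. Shrink it to have diameter
at most $2^{-n}$. We will arrange that $\rho^{n+1}\in\N_n$ for all $n$.

Start with $V_0=V_1=1$ and $W^0=1$, and choose $W^1$ with
$\beta^{W^1}\in\N_0$. Suppose that $\rho^{n+1}\in\N_n$. Then
$\N_n\cap\N_{n+1}$ is a neighbourhood of $\rho^{n+1}$, so it contains a proper
perturbation $\rho^{n+2}$ of $\rho^n$. Write the perturbing cocycle as
$v\cdot c$, as in Lemma~\ref{lem:local}. Then $\rho^{n+2}$ has the required
form, with
\[
V_{n+2}=vV_n,\qquad W^{n+2}_t=V_n^*c_tV_nW^n_t.
\]
This completes the construction. For $a=a_j$ with $j\le n$, and for $|t|\le1$,
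we have
\begin{align*}
\|V_{n+2}aV_{n+2}^*-V_naV_n^*\|&=\|[v,V_naV_n^*]\|\le2^{-n},\\
\|V_{n+2}^*aV_{n+2}-V_n^*aV_n\|&=\|[v,a]\|\le2^{-n},\\
\|a(W^{n+2}_t-W^n_t)\|&=\|V_naV_n^*(c_t-1)\|\le2^{-n}.
\end{align*}
By the first two lines, $\Ad(V_{2k})$ and $\Ad(V_{2k+1})$ converge to
approximately inner automorphisms $\varphi_0$ and $\varphi_1$. By the third
line and Remark~\ref{rem:complete}, $W^{2k}$ and $W^{2k+1}$ converge strictly
to an $\alpha$-cocycle $W$ and a $\beta$-cocycle $W'$. In the norm case they
converge in norm, so $W$ and $W'$ are proper.

The distance between $\rho^n$ and $\rho^{n+1}$ is at most $2^{-n}$, whence
\[
\varphi_0\circ\alpha^W\circ\varphi_0^{-1}
=\varphi_1\circ\beta^{W'}\circ\varphi_1^{-1}.
\]
Put $\psi=\varphi_1^{-1}\circ\varphi_0$ and $w_t=\psi^{-1}(W'_t)^*W_t$. Then
$\psi$ is approximately inner, $w$ is an $\alpha$-cocycle, and
$\psi^{-1}\circ\beta\circ\psi=\alpha^w$. This proves (ii).

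Finally, suppose that $\wil(A)<\infty$. By Proposition~\ref{prop:coboundary},
$w$ is an approximate coboundary. In the norm case $w$ is proper, and so it is
a norm-approximate coboundary. Thus (i) implies (iii) and (iv) under the
respective hypotheses. Each of these trivially implies (ii).
\end{proof}

\section{Kirchberg algebras}

Length bounds of the following kind are due to Haagerup and R{\o}rdam
\cite{HR95}, Nakamura \cite{Na00} and Phillips \cite{Ph02}; the sharper bound
$2\pi$ is in \cite[Theorem 4.7]{Sz21}. We need only finiteness. For that, a
variant of their cyclic shift argument suffices, with no use of $\mathcal O_2$.

\begin{lemma}\label{lem:Oinf}
If $A\cong A\otimes\Oi$, then $\acel(A)<\infty$ and $\wil(A)<\infty$.
\end{lemma}

\begin{proof}
Let $\F\subset A_{\le1}$ be finite, and let $y:[0,1]\to\U$ be a path with
$y_0=1$ and $\|[y_s,a]\|\le\delta$ for $a\in\F$. Let $0<\eta<1/2$, and choose
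$n$ so that $\|y_{j/n}-y_{(j-1)/n}\|\le\eta$ for $1\le j\le n$.

Fix a projection $p\ne0,1$ in $\Oi$. As $\Oi$ is purely infinite and simple, it
contains matrix units $(e_{jk})_{j,k=0}^n$ with $e_{00}=p$. With indices modulo
$n+1$, put
\[
Y=1+\sum_{j=0}^n(y_{j/n}-1)\otimes e_{jj},\qquad
g=1+\sum_{j=0}^n(e_{j+1,j}-e_{jj}).
\]
The unitary $g\in\Oi$ has finite spectrum, so $g=e^{ih}$ with $h=h^*\in\Oi$ and
$\|h\|\le\pi$. The unitary path
\[
s\mapsto e^{ish}Ye^{-ish}Y^*\in1+A\otimes\Oi\qquad(0\le s\le1)
\]
starts at $1$, is $2\pi$-Lipschitz, and commutes with $\F\otimes1$ up to
$2\delta$. Its endpoint $gYg^*Y^*$ is diagonal, with entry $y_1$ at $e_{00}$
and entry $y_{(j-1)/n}y_{j/n}^*$ at $e_{jj}$ for $j\ge1$. So the endpoint is
within $\eta$ of $1+(y_1-1)\otimes p$.

Multiply this path pointwise by the corresponding one for $1-p$. The product is
$4\pi$-Lipschitz, commutes with $\F\otimes1$ up to $4\delta$, and ends within
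$2\eta$ of $y_1\otimes1$. Since $A\cong A\otimes\Oi$, there is a
$*$-homomorphism $\chi:A\otimes\Oi\to A$ with
$\|\chi(x\otimes1)-x\|\le\eta$ for $x\in\F\cup\{y_1-1\}$; see
\cite[Theorem 2.2 and Remark 2.7]{TW07}. Apply $\chi$, and join the new
endpoint, which is within $3\eta$ of $y_1$, to $y_1$ by a geodesic. The result
is a path from $1$ to $y_1$ of length at most $4\pi+5\eta$ that commutes with
$\F$ up to $4\delta+8\eta$. Hence $\acel(A)<\infty$.

Taking $\F=\emptyset$, we see that every element of the identity component of
$\U$ is joined to $1$ by a path $\lambda$ of length at most $4\pi+1$.
Parametrize $\lambda$ by arc length. Since
$\|[\lambda_r\lambda_s^*,a]\|\le2\|\lambda_r-\lambda_s\|$ for contractions $a$,
we get $\wil(A)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A Kirchberg algebra $A$ satisfies $A\cong A\otimes\Oi$ \cite{KP00}, and it is
either unital or stable \cite{Zh92}. There is a Rokhlin flow on $\Oi$
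\cite[Theorem 1.1]{BKR07}, and its tensor product with the trivial flow is a
Rokhlin flow on $A$.

For uniqueness we use the theorem of Kirchberg and Phillips \cite{Ph00}, in the
following special case of \cite[Theorem B]{Ga24}. Let $A$ be separable, nuclear
and $\Oi$-absorbing, and let $B$ be $\sigma$-unital. Consider two full
$*$-homomorphisms $A\to B$ with the same $KK$-class. If $B$ is stable, or if
both algebras and both maps are unital, then the maps are asymptotically
unitarily equivalent by unitaries in the minimal unitization of $B$.

Let $\alpha$ and $\beta$ be Rokhlin flows on $A$, and take $B=C([0,1],A)$. The
maps $\alpha_\co$ and $\beta_\co$ are full because $A$ is simple, they are
unital if $A$ is, and both are homotopic to the constant embedding. Therefore
$\alpha_\co\ue\beta_\co$; in the stable case we divide the implementing
unitaries by their scalar parts. By Lemma~\ref{lem:Oinf} and
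Theorem~\ref{thm:A}, $\alpha$ and $\beta$ are cocycle conjugate, even
norm-strongly and via an approximately inner automorphism.
\end{proof}

\begin{rem}
Theorems B and C of \cite{Sz21} concern non-simple $\Oi$-absorbing algebras and
$KK$-contractible algebras. They are obtained there by checking the hypotheses
and condition (i) of the classification theorem for those classes. These
verifications are independent of the proof of Theorem~\ref{thm:A}, and apart
from Lemma~\ref{lem:Oinf} we have not revisited them. The estimate on the weak
inner length in the $KK$-contractible case is no longer needed to obtain
cocycle conjugacy.
\end{rem}

\end{document}
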